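# Sharp instability of zero for stochastic scalar reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For spatially smooth noise, Blessing and Rosati proved that a positive Lyapunov exponent at zero makes $(\min u)^{-\eta}$ a Lyapunov functional for some small $\eta>0$. We determine exactly which exponents and decay rates are admissible, for a class of noises that includes space-time white noise in dimension one. The threshold $\eta_*$ is given by the negative zero of the moment Lyapunov function. At the threshold we prove a uniform weak-type bound and exact asymptotics $c\,\varepsilon^{\eta_*}$ for invariant measures near zero. We also treat the critical case of a vanishing Lyapunov exponent.

## 1. Introduction

### 1.1 Setting

On $\mathbb T=\mathbb R^d/\mathbb Z^d$ consider
$$du=\Delta u\,dt+f(u)\,dt+\sigma(u)\,dW,\qquad u_0\in C_+ . \tag{1.1}$$
Here $C_+$ and $C_{++}$ denote the nonnegative and the strictly positive continuous functions. We write $r(u)=\int_{\mathbb T}u$ and $\mathbb S=\{u\in C_{++}:r(u)=1\}$. The heat semigroup is $S_t$, with kernel $k_t$. We always assume the following.

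**(C)** The functions $f,\sigma:[0,\infty)\to\mathbb R$ are locally Lipschitz, vanish at $0$, and are differentiable at $0$, with $f'(0)=\gamma$ and $\sigma'(0)=1$.

**(N)** $W$ is a Wiener process with $\mathbb E\,W_t(\phi)W_s(\phi')=(t\wedge s)\langle\phi,\kappa\phi'\rangle$, where $\kappa\ge0$ is self-adjoint on $L^2(\mathbb T)$. For some finite measure $\Gamma$ and some $\beta\in(0,1]$,
$$|\kappa\phi|\le\Gamma*|\phi|,\qquad \|k_t*\Gamma\|_\infty\le Ct^{\beta-1}\quad(0<t\le1).$$

Condition (N) covers all bounded covariance kernels, kernels bounded by $C|x-y|^{-a}$ with $a<2\wedge d$, and space-time white noise when $d=1$. Some statements use one or both of two further conditions.

**(H)** $|f(x)-\gamma x|+|\sigma(x)-x|=O(x^{1+\alpha})$ as $x\downarrow0$, for some $\alpha\in(0,1]$.

**(P)** There is a bounded $\phi_0$ with $\kappa\phi_0\ge1$. We then put $\kappa_0=1/\langle\phi_0,\kappa\phi_0\rangle$.

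Condition (P) holds for every translation-invariant noise with a nonzero constant mode, including white noise.

Write $u_t=\Psi_tu_0$ for the mild solution of (1.1). As in [BR], we set $u_t=\infty$ after a possible explosion. Write $\Phi_tu$ for the solution of the linearised equation
$$dv=(\Delta v+\gamma v)\,dt+v\,dW,\qquad v_0=u.$$
Its Lyapunov exponent is the almost sure limit $\lambda=\lim_n n^{-1}\log r(\Phi_nu)$. Solutions started at time $s$ are denoted by $\Psi_{s,t}$ and $\Phi_{s,t}$. Invariant measures are probability measures on $C_+$. One is *nontrivial* if it gives no mass to $0$.

### 1.2 Previous results

Blessing and Rosati [BR] assume that $f$, $\sigma$ and the kernel of $\kappa$ are $C^1$. They prove that if $\lambda>0$, then for some small $\eta>0$ and some $\zeta,C>0$,
$$\mathbb E(\min u_t)^{-\eta}\le Ce^{-\zeta t}(\min u_0)^{-\eta}+C\qquad(t\ge0,\ u_0\in C_+). \tag{1.2}$$
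They leave irregular noise open.

For space-time white noise, Khoshnevisan, Kim, Mueller and Shiu [KKMS] proved that a nontrivial invariant measure exists for weak noise and not for strong noise. They asked whether there is a single critical noise strength.

Földes and Stacy [FS] proved a general persistence criterion in terms of an average Lyapunov exponent. It applies to systems and to the Fisher–KPP equation with white noise. Their persistence theorem is qualitative: it gives tightness of occupation measures away from extinction, and a nontrivial invariant measure.

For nondegenerate finite-dimensional diffusions, two-sided power bounds governed by the moment Lyapunov function, and the critical case, go back to Baxendale and Stroock [BS, B].

### 1.3 New results

**Proposition 1.1.** For each $p\in\mathbb R$ there is $\Lambda(p)\in\mathbb R$ such that
$$\mathbb E\,r(\Phi_tu)^p\asymp e^{t\Lambda(p)}r(u)^p$$
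uniformly in $t\ge0$ and $u\in C_+\setminus\{0\}$. The function $\Lambda$ is convex, with $\Lambda(0)=0$ and $\Lambda'(0)=\lambda$. Under (P), $\Lambda(p)\ge\lambda p+\kappa_0p^2/2$. If $\kappa$ has a kernel bounded by $\kappa_1$, then $\Lambda(p)\le\lambda p+\kappa_1p^2/2$.

Define
$$\eta_*=\sup\{\eta>0:\Lambda(-\eta)<0\},\qquad \sup\emptyset=0.$$
Then $\eta_*>0$ if and only if $\lambda>0$. In that case $\eta_*\ge2\lambda/\kappa_1$ for bounded kernels, and $\eta_*\le2\lambda/\kappa_0$ under (P). Both bounds are equalities for spatially constant noise.

**Theorem 1 (optimal exponents and rates).** Let $\eta>0$.

(a) If $0<\zeta<-\Lambda(-\eta)$, then (1.2) holds. Under (H) it also holds with $\zeta=-\Lambda(-\eta)$ whenever this is positive. For $t\ge1$, one may replace $\min u_0$ in (1.2) by $r(u_0\wedge1)$.

(b) If (1.2) holds with some $\zeta>0$, then $\zeta\le-\Lambda(-\eta)$.

Thus (1.2) holds for some $\zeta>0$ **if and only if** $\eta<\eta_*$.

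**Theorem 2 (the endpoint and the exact tail).** Assume (H) and $0<\eta_*<\infty$. There are constants $C,\varepsilon_0>0$, and a probability measure $\nu$ on $\mathbb S$ depending only on $\gamma$ and $\kappa$, with the following properties. Below, $\mu$ is any nontrivial invariant measure.

(a) For all $\varepsilon>0$ and $u_0\in C_{++}$,
$$\sup_{t\ge0}\mathbb P(\min u_t\le\varepsilon)\le C\Big(\frac{\varepsilon}{1\wedge\min u_0}\Big)^{\eta_*},\qquad \mu(\min u\le\varepsilon)\le C\varepsilon^{\eta_*}.$$

(b) There is $c_\mu\in[0,\infty)$ such that
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-\eta_*}\int g(u/\varepsilon)\,\mu(du)=c_\mu\int_{\mathbb S}\int_0^\infty g(a\pi)\,\eta_*a^{\eta_*-1}\,da\,\nu(d\pi)$$
for every bounded continuous $g$ on $C_{++}$ that vanishes when $\max u$ is large. Moreover,
$$\varepsilon^{-\eta_*}\mu(\max u\le\varepsilon)\to c_\mu\int(\max\pi)^{-\eta_*}\,d\nu.$$

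(c) We have $c_\mu>0$ if and only if $\mu(\max u\le\varepsilon_0)>0$. This is the case if (P) holds and, for some $M\in(0,\infty]$, $\sigma>0$ on $(0,M)$ and $\mu(\max u<M)>0$.

(d) Suppose that $f(x)\le Lx$ and $|\sigma(x)|\le Lx$ for some $L$, and that $\max u$ has all positive moments under $\mu$. Then
$$\varepsilon^{-\eta_*}\mu(\min u\le\varepsilon)\to c_\mu\int(\min\pi)^{-\eta_*}\,d\nu<\infty.$$

**Theorem 3 (critical and stable cases).** Assume (H). Suppose that $\lambda<0$, or that $\lambda=0$ and (P) holds. Then there is $\varepsilon_0>0$ such that every nontrivial invariant measure satisfies $\mu(\max u\le\varepsilon_0)=0$. If moreover (P) holds and $\sigma>0$ on $(0,\infty)$, then $\delta_0$ is the only invariant measure.

**Corollary 4 (white noise).** Let $d=1$ and $\kappa=\varsigma^2\,\mathrm{Id}$ with $\varsigma>0$. Assume (H), $\gamma>0$, and $0<\sigma(x)\le Lx$ for $x>0$. Assume that $f$ has polynomial growth and that $f(x)/x\to-\infty$ as $x\to\infty$. Then a nontrivial invariant measure exists if and only if
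$$\varsigma^2<\sqrt{144+48\gamma}-12.$$
In that case $0<\eta_*<\infty$, and each such measure satisfies $\mu(\min u\le\varepsilon)\sim c\,\varepsilon^{\eta_*}$ with $0<c<\infty$.

Theorem 1 contains the main theorem of [BR] and resolves their question about irregular noise. To my knowledge, the sharp range in Theorem 1, Theorem 2, and the case $\lambda=0$ of Theorem 3 are new even for smooth noise. Corollary 4 answers the question of [KKMS] for coefficients satisfying (H), including at the critical point. Its existence half overlaps with [FS]. I do not claim a closed formula for $\eta_*$ in general, or uniqueness of $\mu$.

**Sources of ideas.** The stopping-time argument for negative moments adapts Mueller's method [M, MN]. Truncating the solution to obtain a lower bound is used in [BR]. Combining eigenfunctions of different homogeneities follows [BS, B]. The tail analysis follows the renewal philosophy of Kesten [Ke] and Goldie [G]. We prove the required renewal theorem directly, by the classical maximum-principle method and a Birkhoff–Hopf contraction estimate.

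## 2. Finite-time estimates

Fix $T\ge1$ and write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm. It suffices throughout to treat large finite $q$. Constants may depend on $q$, $T$ and bounds on the coefficients, but never on the initial datum. The estimates hold, with the same proofs, conditionally on $\mathcal F_\tau$ for equations restarted at a stopping time $\tau$.

### 2.1 Stochastic convolutions

For $\phi\ge0$ put $[\phi]^2=\langle\phi,\Gamma*\phi\rangle$. The Burkholder and Minkowski inequalities give
$$\Big\|\sup_{t'\le t}\Big|\int_0^{t'}\langle H_s,dW_s\rangle\Big|\Big\|_q^2\le C\int_0^t\big[\,\|H_s(\cdot)\|_q\big]^2ds. \tag{2.1}$$
By (N), $[k_s*m]^2\le Cs^{\beta-1}$ for every probability measure $m$. The heat kernel $\bar k$ on $\mathbb R^d$ satisfies
$$\bar k_{t-s}(x-y)\,\bar k_s(y-y')=\bar k_t(x-y')\,\bar k_{s(t-s)/t}\Big(y-\frac{sx+(t-s)y'}t\Big).$$
Integrate against $w(y')$, where $w\in C_+\setminus\{0\}$, and periodise in $y$. This shows that
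$$k_{t-s}(x-\cdot)\,S_sw=S_tw(x)\;k_{s(t-s)/t}*m$$
for some probability measure $m$. Hence
$$[k_{t-s}(x-\cdot)S_sw]^2\le C\,j(s,t)\,(S_tw(x))^2,\qquad j(s,t)=s^{\beta-1}+(t-s)^{\beta-1}. \tag{2.2}$$

For predictable fields $G,H$ let $I_t=\int_0^tS_{t-s}(G_s\,ds+H_s\,dW_s)$. If $\|G_s(y)\|_q+\|H_s(y)\|_q\le\chi(s)S_sw(y)$, then (2.1) and (2.2) give
$$\|I_t(x)\|_q^2\le C(S_tw(x))^2\int_0^tj(s,t)\chi(s)^2ds. \tag{2.3}$$
Gronwall's lemma is valid for the kernel $j$. Indeed, by Hölder's inequality, $\sup_{t\le T}\int_0^tj(s,t)e^{-K(t-s)}ds\to0$ as $K\to\infty$.

Put $\delta=\beta/8$. If $\|G_s(y)\|_q+\|H_s(y)\|_q\le A$ for all $s,y$, then
$$\big\|\,\|I\|_{C^\delta([0,T]\times\mathbb T)}\big\|_q\le CA. \tag{2.4}$$
To see this, use the Gaussian bound, valid for $s\le s'$,
$$|k_s(x)-k_{s'}(x')|\le C\Big(\frac{|x-x'|}{\sqrt s}+\frac{s'-s}s\Big)^{2\delta}\big(k_{2s}(x)+k_{2s'}(x')\big).$$
Since $\int_0^Ts^{\beta-1-4\delta}ds<\infty$, (2.1) yields $\|I_t(x)-I_{t'}(x')\|_q\le CA(|t-t'|+|x-x'|)^{2\delta}$. Kolmogorov's criterion gives (2.4).

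These estimates also give existence and uniqueness of continuous mild solutions, by Picard iteration and localisation.

**Lemma 2.1.** Let $0=\tau_0\le\tau_1\le\cdots$ be stopping times. Suppose that, on $\{\tau_n<\infty\}$,
$$\mathbb P(\tau_{n+1}\le\tau_n+t_0\mid\mathcal F_{\tau_n})\le Ct_0^\delta\qquad(0<t_0\le1).$$
Then $N=\sup\{n:\tau_n\le T\}$ satisfies $\|2^N\|_q\le C'$.

*Proof.* Choose $t_0$ and then $K$ so that $Ct_0^\delta+e^{-Kt_0}\le2^{-q-1}$. Then $\mathbb Ee^{-K\tau_n}\le2^{-n(q+1)}$. Hence $\mathbb P(N\ge n)\le e^{KT}2^{-n(q+1)}$. ∎

### 2.2 Linear equations with bounded coefficients

**Lemma 2.2.** Let $a,b$ be predictable fields bounded by $L$, and let
$$dz=(\Delta z+az)\,dt+bz\,dW,\qquad z_0=w\in C_+\setminus\{0\}. \tag{2.5}$$

(i) The solution is nonnegative, and is nondecreasing in $w$ and in $a$.

(ii) For $0<t\le T$, $\ \|z_t(x)^{\pm1}\|_q\le C(S_tw(x))^{\pm1}$ and $\|r(z_t)^{\pm1}\|_q\le Cr(w)^{\pm1}$.

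(iii) For $0<t_0\le1$,
$$\Big\|\sup_{t\le t_0}\|z_t-S_tw\|_\infty\Big\|_q\le Ct_0^\delta\max w,\qquad\Big\|\sup_{t_0\le t\le T}\max z_t\Big\|_q\le Ct_0^{-d/2}r(w).$$

(iv) $\big\|\sup_{t\le T}(\min z_t)^{-1}\big\|_q\le C/\min w$.

(v) For $1\le t\le T$, $\ \big\|\,\|z_t\|_{C^\delta}\big\|_q\le Cr(w)$ and $\|(\min z_t)^{-1}\|_q\le C/r(w)$.

*Proof.* (i) Choose bounded functions $\phi_i$ forming a complete orthonormal system for $\langle\cdot,\kappa\,\cdot\rangle$. Put $W^n=\sum_{i\le n}(\kappa\phi_i)W(\phi_i)$. The functions $\kappa\phi_i$ are bounded, so the classical maximum principle applies to the equation driven by $W^n$: nonnegative initial data and nonnegative additional drift forcing give a nonnegative solution. This follows from Itô's formula for $\|z^-\|_{L^2}^2$ and Gronwall's lemma; see [Kr]. Taking differences gives (i) for $W^n$.

The covariance forms of $W^n$ increase to that of $W$. Hence (2.1) and (2.4) hold for $W^n$ and for $W-W^n$, uniformly in $n$. The stochastic convolution of $bz$ against $W-W^n$ tends to $0$ in $L^2(\Omega)$. This holds pointwise by dominated convergence, and uniformly in $(t,x)$ by (2.4). Gronwall's lemma then shows that the approximate solutions converge to $z$.

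(ii) Suppose $w>0$, and let $m(t)=\sup_x\|z_t(x)\|_q/S_tw(x)$. By (2.3),
$$m(t)^2\le C+C\int_0^tj(s,t)m(s)^2ds,$$
so $m\le C$. For general $w$, apply this to $w+\varepsilon$ and use (i).

For the negative moment, fix $(t,x)$ and put $M_s=S_{t-s}z_s(x)$ for $s\le t$. Then
$$M_s-M_0=\int_0^s\big\langle k_{t-s'}(x-\cdot)z_{s'},\,a\,ds'+b\,dW_{s'}\big\rangle.$$
The upper bound just proved, with (2.1) and (2.2), gives
$$\mathbb E\sup_{s\le t_0\wedge t}|M_s-M_0|^2\le Ct_0^\beta M_0^2,$$
uniformly in $w$, $x$ and $t\le T$. Let $\tau_n$ be the first $s\le t$ with $M_s=2^{-n}M_0$, or $\infty$ if there is none. Restarting at $\tau_n$ and using Chebyshev's inequality verifies the hypothesis of Lemma 2.1. Since $z_t(x)=M_t\ge2^{-N-1}S_tw(x)$, the negative moment bound follows.

The bounds for $r(z_t)$ follow from Jensen's inequality for the probability measure $S_tw(x)\,dx/r(w)$.

(iii) The first bound follows from (ii) and (2.4). For the second, write the mild equation from time $t_0/2$. For $t\ge t_0$ its initial term is at most $Ct_0^{-d/2}r(z_{t_0/2})$. By (ii), (2.4) applies to the remainder with $A=Ct_0^{-d/2}r(w)$. The same decomposition with $t_0=1$ proves the first bound in (v).

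(iv) and (v). Hölder's inequality gives
$$\|Z^{-1}-Z'^{-1}\|_q\le\|Z-Z'\|_{3q}\,\|Z^{-1}\|_{3q}\,\|Z'^{-1}\|_{3q}.$$
We may therefore apply Kolmogorov's criterion to $(z+\varepsilon)^{-1}$ and let $\varepsilon\downarrow0$. For (v), do this in the variable $x$, using $S_tw\ge c\,r(w)$ for $t\ge1$. For (iv), reduce to $w=\mathbf 1$ by (i), and do it in $(t,x)$, using (2.4). ∎

Up to localisation, the difference of two solutions of (1.1) solves an equation of the form (2.5). Hence $u\le v$ implies $\Psi_tu\le\Psi_tv$ for all $t$, almost surely. This is consistent with the convention after explosion.

Equip $C_{++}$ with the complete separable metric
$$\rho(u,v)=\|\log u-\log v\|_\infty.$$
It induces the uniform topology. By linearity and (i), $\rho(\Phi_tu,\Phi_tv)\le\rho(u,v)$. By (iv), $t\mapsto\Phi_tu$ is continuous in $C_{++}$. By (v), the laws of $\Phi_1\pi$, for $\pi\in\mathbb S$, form a tight family in $C_{++}$.

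### 2.3 Linearisation

The next lemma requires the mass of the initial datum to be small, but not its maximum. Put
$$\varpi(x)=\sup_{0<y\le x\wedge2}\big(|f(y)/y-\gamma|+|\sigma(y)/y-1|\big),\qquad\varpi(0)=0.$$

**Lemma 2.3.** Let $u\in C_+\setminus\{0\}$ with $u\le1$, and write $r=r(u)$.

(i) $\|(\min\Psi_tu)^{-1}\|_q$ is at most $C/\min u$ for $t\le T$, and at most $C/r$ for $1\le t\le T$.

(ii) Let $\mathcal D_t=1\wedge\rho(\Psi_tu,\Phi_tu)$ if $\Psi_tu\le1$, and $\mathcal D_t=1$ otherwise. There is a bounded function $\omega$, with $\omega(0+)=0$, such that
$$\|\mathcal D_t\|_2\le\omega(r)\qquad(1\le t\le T).$$
Under (H), one can take $\omega(r)=Cr^\theta$ for any $0<\theta\le\min\{\alpha/2,\beta/(2d)\}$.

These bounds depend on $f$ and $\sigma$ only through $\gamma$ and an upper bound for the function $\varpi$.

*Proof.* Let $y$ start from $u$ and follow (1.1), except that it is divided by $2$ whenever its maximum reaches $2$. Let $N_t$ count the divisions up to time $t$. Between divisions, $y$ solves (2.5) with the bounded coefficients
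$$a=f(y)/y,\qquad b=\sigma(y)/y,$$
taken to be $\gamma$ and $1$ where $y=0$. Lemma 2.2(iii) and Lemma 2.1 give $\|2^{N_T}\|_q\le C$.

The process $z_t=2^{N_t}y_t$ is continuous and solves (2.5) with these coefficients. By comparison, $\Psi_tu\ge2^{-N_t}z_t$, and $\Psi_tu=z_t$ before the first division. Part (i) now follows from Lemma 2.2(iv),(v).

For (ii), put $t_0=r^{1/d}$. We may assume $t_0\le1/2$. By Lemma 2.2(iii), with $q$ large,
$$\mathbb P(N_T\ge1\text{ or }\max z_t>1)\le Ct_0^{q\delta}+Cr^{q/2}\le Cr^2. \tag{2.6}$$
The difference $e=z-\Phi u$ starts at zero and solves
$$de=\big(\Delta e+\gamma e+(a-\gamma)z\big)\,dt+\big(e+(b-1)z\big)\,dW.$$
We have $|a-\gamma|+|b-1|\le\varpi(z)$. For $s\ge t_0$ we also have $\|z_s(x)\|_{2q}\le C\sqrt r$. Define
$$\omega_0(r)=\sup\big\{\|\varpi(Z)\|_{2q}:Z\ge0,\ \|Z\|_{2q}\le C\sqrt r\big\}.$$
Since $\varpi$ is bounded and $\varpi(0+)=0$, we have $\omega_0(0+)=0$. Under (H), $\omega_0(r)\le Cr^{\alpha/2}$.

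The forcing terms $(a-\gamma)z$ and $(b-1)z$ satisfy the hypothesis of (2.3), with $\chi=C$ on $[0,t_0]$ and $\chi=C\omega_0(r)$ afterwards. Gronwall's lemma gives
$$\|e_s(x)\|_q\le CA\,S_su(x),\qquad A=t_0^{\beta/2}+\omega_0(r).$$
Write the equation from time $1/2$ and use (2.4). This gives $\big\|\,\|e_t\|_\infty\big\|_q\le CAr$ for $1\le t\le T$. Finally,
$$\rho(z_t,\Phi_tu)\le\|e_t\|_\infty\big((\min z_t)^{-1}+(\min\Phi_tu)^{-1}\big).$$
Lemma 2.2(v) and (2.6) yield $\|\mathcal D_t\|_2\le C(A+r)$. ∎

By (i) and comparison, nonzero initial data become strictly positive. Thus nontrivial invariant measures are carried by $C_{++}$. Also, every invariant measure other than $\delta_0$ becomes a nontrivial one after conditioning on $u\ne0$.

Write
$$P_tF(u)=\mathbb EF(\Phi_tu),\qquad Q_tF(u)=\mathbb EF(\Psi_tu),\qquad B=\{u\in C_{++}:u\le1\}.$$
For $p\in\mathbb R$, let $\mathcal K_p$ consist of the functions $F$ on $C_{++}$ for which there is $A$ with
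$$|F(u)|\le Ar(u)^{-p},\qquad |F(u)-F(v)|\le Ar(u)^{-p}\rho(u,v)\quad\text{if }\rho(u,v)\le1.$$
Let $|F|_p$ be the least such $A$. By Lemma 2.2, $P_t$ is bounded on $\mathcal K_p$. By Arzelà–Ascoli, a bounded sequence in $\mathcal K_p$ has a subsequence that converges uniformly on compact sets to an element of $\mathcal K_p$.

**Lemma 2.4.** For $p>0$, $F\in\mathcal K_p$, $u\in B$ and $1\le t\le2$,
$$|\mathbb EF(\Psi_tu\wedge1)-P_tF(u)|+|Q_t(1_BF)(u)-P_tF(u)|\le C|F|_p\,\omega(r(u))\,r(u)^{-p}.$$

*Proof.* Consider the events $\{\mathcal D_t<1\}$ and $\{\mathcal D_t=1\}$ separately. On each, both $F(\Psi_tu\wedge1)$ and $(1_BF)(\Psi_tu)$ differ from $F(\Phi_tu)$ by at most
$$|F|_p\,\mathcal D_t\,\big(r(\Phi_tu)^{-p}+(1\wedge\min\Psi_tu)^{-p}\big).$$
Apply Cauchy–Schwarz and Lemmas 2.2 and 2.3. ∎

## 3. The moment Lyapunov function

*Proof of Proposition 1.1.* Put $A_t(u)=\mathbb E\,r(\Phi_tu)^p$. For $t\ge1$,
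$$(\min\Phi_1u)\,\Phi_{1,t}\mathbf 1\le\Phi_tu\le(\max\Phi_1u)\,\Phi_{1,t}\mathbf 1,$$
and $\Phi_{1,t}\mathbf 1$ is independent of $\Phi_1u$. Lemma 2.2(v) gives $A_t(u)\asymp r(u)^pA_{t-1}(\mathbf 1)$. Together with Lemma 2.2(ii) for $t\le1$, this shows that
$$A_t(u)\asymp r(u)^pA_t(\mathbf 1)\qquad(t\ge0).$$
By the Markov property, $A_{t+s}(\mathbf 1)\asymp A_t(\mathbf 1)A_s(\mathbf 1)$. Fekete's lemma, applied to $C\pm\log A_t(\mathbf 1)$, gives $\log A_t(\mathbf 1)=t\Lambda(p)+O(1)$. Convexity follows from Hölder's inequality.

The same argument for logarithms gives a number $\lambda$ such that, uniformly in $t$ and $u$,
$$\mathbb E\log r(\Phi_tu)=\log r(u)+\lambda t+O(1). \tag{3.1}$$
By Jensen's inequality, $\Lambda(p)\ge\lambda p$. The function $t\mapsto\sup_{\mathbb S}A_t$ is submultiplicative. Thus Taylor's formula gives, for $|p|\le1$,
$$e^{t\Lambda(p)}\le\sup_{\mathbb S}A_t\le1+p\lambda t+C|p|+C_tp^2.$$
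Letting $p\to0$ and then $t\to\infty$ shows that $\Lambda'(0)=\lambda$. Chernoff's bound and Borel–Cantelli now give $n^{-1}\log r(\Phi_nu)\to\lambda$ almost surely.

Put $Y=\log r(\Phi_t\mathbf 1)$. Under (P), let $\widetilde{\mathbb P}$ be the Girsanov measure that gives $W$ the drift $p\kappa_0\,\kappa\phi_0$ on $[0,t]$. Its relative entropy is $p^2\kappa_0t/2$. For either sign of $p$, Lemma 2.2(i) and (3.1) give $p\,\widetilde{\mathbb E}Y\ge p(\lambda+p\kappa_0)t-C$. The entropy inequality then yields
$$\log\mathbb Ee^{pY}\ge(\lambda p+\kappa_0p^2/2)\,t-C.$$

If the kernel is bounded by $\kappa_1$, Cauchy–Schwarz gives $\|\kappa\phi\|_\infty^2\le\kappa_1\langle\phi,\kappa\phi\rangle$. Shift $W$ by $\int\kappa\phi_s\,ds$, with $\phi$ bounded and deterministic. By Lemma 2.2(i), this changes $Y$ by at most
$$\sqrt{\kappa_1t}\,\Big(\int_0^t\langle\phi_s,\kappa\phi_s\rangle\,ds\Big)^{1/2}.$$
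Such shifts are dense in the Cameron–Martin space. Apply Gaussian concentration to the conditional expectations of $Y$ given finitely many coordinates, and pass to the limit. This gives $\mathbb Ee^{p(Y-\mathbb EY)}\le e^{\kappa_1tp^2/2}$, which proves the last bound. ∎

**Lemma 3.1.** For each $p\in\mathbb R$ there is $h_p\in\mathcal K_p$, homogeneous of degree $-p$, with
$$h_p\asymp r^{-p},\qquad P_th_p=e^{t\Lambda(-p)}h_p.$$
There is also a function $\psi$ on $C_{++}$, $1$-Lipschitz for $\rho$, with $\psi=-\log r+O(1)$ and $P_t\psi=\psi-\lambda t$.

*Proof.* The functions $F_t=e^{-t\Lambda(-p)}P_t(r^{-p})$ are homogeneous and uniformly comparable to $r^{-p}$. Their logarithms are $|p|$-Lipschitz. Let $h_p$ be a subsequential limit of $n^{-1}\int_0^nF_t\,dt$. Since $P_sF_t=e^{s\Lambda(-p)}F_{t+s}$, dominated convergence gives the eigenvalue equation.

For $\psi$, average the functions $\lambda t-P_t(\log r)$ in the same way, using (3.1). ∎

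## 4. Proof of Theorem 1

For $u_0\neq0$ define the Markov chain
$$X_0=u_0\wedge1,\qquad X_{n+1}=(\Psi_{n,n+1}X_n)\wedge1.$$
Then $X_n\le u_n$, and $X_n\in B$ for $n\ge1$. Comparison and Lemma 2.3(i) give, for every $p>0$,
$$\mathbb E\big[(\min u_t)^{-p}\mid\mathcal F_n\big]\le C_p\,r(X_n)^{-p}\qquad(n+1\le t\le n+2). \tag{4.1}$$

(a) Put $x_n=\mathbb Eh_\eta(X_n)$ for $n\ge1$. Lemma 2.3(i) gives $x_1\le Cr(X_0)^{-\eta}$. Lemma 2.4 gives
$$x_{n+1}\le e^{\Lambda(-\eta)}x_n+C\,\mathbb E\big[\omega(r(X_n))\,h_\eta(X_n)\big].$$
Let $0<\zeta<-\Lambda(-\eta)$. For small $r$ we have $C\omega(r)\le e^{-\zeta}-e^{\Lambda(-\eta)}$, and $h_\eta$ is bounded where $r$ is not small. Hence $x_{n+1}\le e^{-\zeta}x_n+C$.

Now assume (H) and let $\zeta=-\Lambda(-\eta)>0$. Take $\theta<\eta$ in Lemma 2.3 and put $s=\theta/\eta$. Jensen's inequality gives $x_{n+1}\le e^{-\zeta}x_n+Cx_n^{1-s}$. By concavity of $x\mapsto x^s$,
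$$x_{n+1}^s\le e^{-\zeta s}x_n^s+C.$$
In both cases, iteration yields
$$\mathbb E\,r(X_n)^{-\eta}\le Ce^{-\zeta n}r(X_0)^{-\eta}+C\qquad(n\ge0). \tag{4.2}$$
Together with (4.1), this proves the assertion for $t\ge1$ with $r(u_0\wedge1)$. Note that $r(u_0\wedge1)^{-\eta}\le(\min u_0)^{-\eta}+1$. For $t\le1$, apply Lemma 2.3(i) to $u_0\wedge1$.

(b) Fix $t\ge1$ and take $u_0=\varepsilon\mathbf 1$. By Lemma 2.3(ii), $u_t/\varepsilon\to\Phi_t\mathbf 1$ in probability as $\varepsilon\downarrow0$. Multiply (1.2) by $\varepsilon^\eta$ and use Fatou's lemma to get
$$\mathbb E\,r(\Phi_t\mathbf 1)^{-\eta}\le\mathbb E(\min\Phi_t\mathbf 1)^{-\eta}\le Ce^{-\zeta t}.$$
Thus $\Lambda(-\eta)\le-\zeta$. ∎

## 5. A renewal theorem for the linear equation

In Sections 5 and 6, we take $\eta=\eta_*\in(0,\infty)$ and $h=h_\eta$. By convexity, $\Lambda(-p)$ is negative for $0<p<\eta$, zero at $p=\eta$, and positive for $p>\eta$. In particular, $P_th=h$.

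Let $\mathcal G$ be the class of bounded $\rho$-Lipschitz functions that vanish when $r$ is large. It is contained in $\mathcal K_p$ for every $p>0$. Define
$$Ug=\int_0^\infty P_tg\,dt,\qquad F^\varepsilon(u)=\varepsilon^{-\eta}F(u/\varepsilon).$$
This rescaling preserves $|\cdot|_\eta$, commutes with $P_t$ and $U$, and fixes $h$.

We repeatedly use the following consequence of the layer-cake formula. If a measure $m$ satisfies $m(r\le a)\le Aa^\eta$ for all $a>0$, then
$$\int\min\{1,(\varepsilon/r)^{2\eta}\}\,dm\le2A\varepsilon^\eta. \tag{5.1}$$

**Lemma 5.1.** Let $r(u)\ge a>0$, and let $\tau_a$ be the first time that $r(\Phi_tu)=a$. Then
$$h(u)=\mathbb E\big[h(\Phi_{\tau_a}u);\ \tau_a<\infty\big]. \tag{5.2}$$
For all $u\in C_{++}$, $a>0$ and $0<p\le\eta$,
$$\int_0^\infty\mathbb P(r(\Phi_tu)\le a)\,dt\le C_p\,(a/r(u))^p. \tag{5.3}$$
Consequently $Ug\in\mathcal K_p$ for $g\in\mathcal G$ and $0<p\le\eta$.

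*Proof.* The process $h(\Phi_{t\wedge\tau_a}u)$ is a bounded martingale, and
$$\mathbb E[h(\Phi_tu);\ \tau_a>t]\le C_a\,\mathbb E\,r(\Phi_tu)^{-\eta/2}\to0.$$
This proves (5.2).

For $p<\eta$, (5.3) follows from Markov's inequality and Proposition 1.1. It then also holds for $p=\eta$ when $r(u)\le a$. When $r(u)>a$, the strong Markov property bounds the integral by $C\,\mathbb P(\tau_a<\infty)$. By (5.2), this is at most $C(a/r(u))^\eta$.

Finally, suppose that $g$ vanishes on $\{r\ge R\}$ and that $\rho(u,v)\le1$. Then
$$|g(\Phi_tu)-g(\Phi_tv)|\le C\rho(u,v)\,1_{\{r(\Phi_tu)\le3R\}}.$$
With (5.3), this gives the last claim. ∎

**Lemma 5.2 (strong maximum principle).** Let $D\in\mathcal K_\eta$ be nonnegative, with $P_tD=D$ for all $t$. If $D(w)=0$ for some $w\in C_{++}$, then $D\equiv0$.

*Proof. Step 1: contraction.* Write $\operatorname{osc}=\max-\min$. We claim that there is $c>0$ such that, for all $u,v\in C_{++}$,
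$$\mathbb E\big[h(\Phi_1u)\operatorname{osc}(\Phi_1v/\Phi_1u)\big]\le(1-c)\,h(u)\operatorname{osc}(v/u). \tag{5.4}$$
By homogeneity, assume $r(u)=1$. The functions $v-\min(v/u)\,u$ and $\max(v/u)\,u-v$ are nonnegative, and their masses sum to $\operatorname{osc}(v/u)$. Let $w'$ be the one with the larger mass. Linearity and positivity give
$$\operatorname{osc}(\Phi_1v/\Phi_1u)\le\operatorname{osc}(v/u)-\frac{\min\Phi_1w'}{\max\Phi_1u}.$$
By Lemma 2.2(v), Hölder's inequality and $\mathbb EZ\ge1/\mathbb EZ^{-1}$,
$$\mathbb E\Big[h(\Phi_1u)\frac{\min\Phi_1w'}{\max\Phi_1u}\Big]\ge c\,r(w').$$
Since $\mathbb Eh(\Phi_1u)=h(u)\le C$, (5.4) follows. Iterating it, and using $\Phi_nv/\Phi_nu\ge\min(v/u)$, we obtain
$$\mathbb E\big[h(\Phi_nu)\operatorname{osc}\log(\Phi_nv/\Phi_nu)\big]\to0. \tag{5.5}$$

*Step 2: a chain of zeros.* Fix $u\in C_{++}$. Since $P_tD(w)=0$ and paths are continuous, almost surely $D(\Phi_tw)=0$ for all $t$. Lemma 2.2(v) and Proposition 1.1 give
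$$\mathbb E(\min\Phi_tw)^{-\eta/2}\to0,\qquad\mathbb E(\max\Phi_tw)^{-2\eta}\to\infty.$$
So the path reaches a function above $u$ with positive probability, and it reaches a function below $u$ with positive probability. Join one path of each kind at $w$. For any $\varepsilon>0$, this gives deterministic zeros $w_0,\dots,w_m$ of $D$ with
$$w_0\le u\le w_m,\qquad\rho(w_i,w_{i+1})\le\varepsilon.$$

*Step 3: conclusion.* Almost surely, each $\Phi_nw_i$ is a zero of $D$. Consecutive numbers $\log r(\Phi_nw_i)$ differ by at most $\varepsilon$, and $\log r(\Phi_nu)$ lies between the first and the last. So one of them is within $\varepsilon$ of $\log r(\Phi_nu)$.

For all $v,v'\in C_{++}$,
$$\rho(v,v')\le|\log r(v)-\log r(v')|+\operatorname{osc}\log(v/v').$$
Also, $D(v)\le Ch(v)\rho(v,v')$ whenever $D(v')=0$. Therefore
$$D(u)=\mathbb ED(\Phi_nu)\le C\varepsilon h(u)+C\sum_{i=0}^m\mathbb E\big[h(\Phi_nu)\operatorname{osc}\log(\Phi_nw_i/\Phi_nu)\big].$$
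Let $n\to\infty$, using (5.5), and then let $\varepsilon\downarrow0$. ∎

**Proposition 5.3.** There are $c_0>0$ and a probability measure $\nu$ on $\mathbb S$, with $\int(\min\pi)^{-\eta}d\nu<\infty$, such that
$$\lim_{\varepsilon\downarrow0}(Ug)^\varepsilon(u)=c_0\,\mathbf m(g)\,h(u)\qquad(g\in\mathcal G,\ u\in C_{++}).$$
Here $\mathbf m$ is the image of $\eta a^{\eta-1}da\,\nu(d\pi)$ under $(a,\pi)\mapsto a\pi$.

*Proof. Existence of the limit.* Let
$$\ell(g)=\limsup_{r(u)\to\infty}\frac{Ug(u)}{h(u)}.$$
This is finite by Lemma 5.1. Choose $\varepsilon_i\downarrow0$ and $\pi_i\in\mathbb S$ such that the limit superior is attained along $\pi_i/\varepsilon_i$. The functions $D_i=\ell(g)h-(Ug)^{\varepsilon_i}$ are bounded in $\mathcal K_\eta$, and $D_i(\pi_i)\to0$. Along a subsequence they converge, uniformly on compact sets, to some $D\in\mathcal K_\eta$. By the definition of $\ell(g)$, we have $D\ge0$.

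Since $g\in\mathcal K_{\eta+1}$,
$$|D_i-P_tD_i|=\Big|\int_0^tP_sg^{\varepsilon_i}\,ds\Big|\le C_t\,\varepsilon_i\,r^{-\eta-1}.$$
Thus $P_tD=D$. The laws of $\Phi_1\pi$, for $\pi\in\mathbb S$, are tight, and the variables $r(\Phi_1\pi)^{-\eta}$ are bounded in $L^2$. Hence
$$\sup_{\mathbb S}|D_i-D|\le\sup_{\mathbb S}P_1|D_i-D|+C\varepsilon_i\to0.$$
In particular, $D(\pi_i)\to0$. Choose a compact set $\mathcal C$ with $\mathbb P(\Phi_1\pi\in\mathcal C)\ge1/2$ for all $\pi\in\mathbb S$. Then $D(\pi_i)\ge\frac12\min_{\mathcal C}D$, so $D$ has a zero. By Lemma 5.2, $D\equiv0$.

We have shown that $Ug/h\to\ell(g)$ uniformly on the level sets $\{r=1/\varepsilon_i\}$. If $g$ vanishes on $\{r\ge a\}$, the strong Markov property shows that $Ug$ also satisfies (5.2). Consequently, for such $a$,
$$\sup_{r\ge a}|Ug/h-\ell(g)|\le\sup_{r=a}|Ug/h-\ell(g)|.$$
This proves that $(Ug)^\varepsilon\to\ell(g)h$ pointwise.

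*Identification of the limit.* Define measures by
$$m_\varepsilon^0(g)=(Ug)^\varepsilon(\mathbf 1)/h(\mathbf 1),\qquad m_\varepsilon=m_\varepsilon^0P_1\le m_\varepsilon^0.$$
By dominated convergence, $m_\varepsilon(g)\to\ell(g)$ for $g\in\mathcal G$. By (5.3), $m_\varepsilon^0(r\le a)\le Ca^\eta$.

Put $\Theta(v)=\|v\|_{C^\delta}/\min v$. Lemma 2.2(v) gives
$$P_1\big(\Theta\,1_{\{\min\le R\}}\big)\le C\min\{1,(R/r)^{2\eta}\}.$$
By (5.1),
$$\int_{\{\min\le R\}}\Theta\,dm_\varepsilon\le CR^\eta. \tag{5.6}$$
The sets $\{a\le r\le R,\ \Theta\le A\}$ are compact in $C_{++}$. So the restrictions of $m_\varepsilon$ to each set $\{r\le R\}$ are tight and have bounded mass. By Prokhorov's theorem, $\ell$ is integration against a measure, which is determined by its values on $\mathcal G$.

The definition of the rescaling gives $\ell(g(\cdot/a))=a^\eta\ell(g)$. Polar decomposition therefore yields $\ell=c_0\mathbf m$ for some $c_0\ge0$ and some probability measure $\nu$.

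To see that $c_0>0$, choose $g_0\in\mathcal G$ with $g_0\ge2\cdot1_{\{r\le R\}}$. For large $R$, Lemma 2.2(ii) gives
$$\int_0^1P_tg_0\,dt\ge1_{\{r\le1\}}. \tag{5.7}$$
For $r(u)\ge1$ it follows from (5.2) that $Ug_0(u)\ge\mathbb P(\tau_1<\infty)\ge c\,h(u)$. Hence $c_0>0$.

Finally, $\int(\min\pi)^{-\eta}d\nu=\mathbf m(\min<1)$, which is finite by (5.6). ∎

## 6. Proof of Theorem 2

Fix $\theta\in(0,\eta)$ such that $\omega(r)=Cr^\theta$ is admissible in Lemma 2.3.

### Part (a)

Let $F=Ug_0\ge0$. By (5.7), $F^\varepsilon-P_1F^\varepsilon\ge\varepsilon^{-\eta}1_{\{r\le\varepsilon\}}$. Consider the chain of Section 4 with $X_0\in B$. Lemma 2.4 gives
$$\varepsilon^{-\eta}\,\mathbb P(r(X_n)\le\varepsilon)\le\mathbb EF^\varepsilon(X_n)-\mathbb EF^\varepsilon(X_{n+1})+C\,\mathbb E\,r(X_n)^{\theta-\eta}.$$
Sum over $n$, and apply (4.2) with the exponent $\eta-\theta<\eta_*$. We obtain
$$\limsup_{N\to\infty}\frac1N\sum_{n<N}\mathbb P(r(X_n)\le\varepsilon)\le C\varepsilon^\eta, \tag{6.1}$$
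with $C$ independent of $X_0$.

Take $u_0=\mathbf 1$. Since $X_1\le X_0$, comparison shows that $X_n$ is stochastically decreasing in $n$. So the probabilities in (6.1) are nondecreasing, and each is at most $C\varepsilon^\eta$. For $n+1\le t\le n+2$, (4.1) and (5.1) give
$$\mathbb P(\min u_t\le\varepsilon)\le C\,\mathbb E\min\{1,(\varepsilon/r(X_n))^{2\eta}\}\le C\varepsilon^\eta. \tag{6.2}$$
For $t\le1$, use Lemma 2.3(i).

For general $u_0$, put $m=1\wedge\min u_0$. Then $u_t\ge\Psi_t(m\mathbf 1)$. The process $m^{-1}\Psi_t(m\mathbf 1)$ starts at $\mathbf 1$ and solves (1.1) with coefficients $f(m\,\cdot)/m$ and $\sigma(m\,\cdot)/m$. These have the same $\gamma$ and a smaller $\varpi$. So (6.2) applies to them with the same constant, which proves the first bound.

Now start from $\mu$. We have $X_n\le u_n\wedge1$, and $u_n$ has law $\mu$. Integrating (6.1) with the reverse Fatou lemma gives $\mu(r(u\wedge1)\le\varepsilon)\le C\varepsilon^\eta$. The argument of (6.2), with $n=0$ and $t=1$, proves the second bound.

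In particular, $r^{-p}\in L^1(\mu)$ for $0<p<\eta$.

### Part (b)

For $F\in\mathcal K_\eta$ and $1\le t\le2$, put
$$R_tF=Q_t(1_BF)-1_BP_tF.$$
By Lemma 2.4,
$$|R_tF|\le C|F|_\eta\,E_t,\qquad E_t=1_B\,r^{\theta-\eta}+1_{B^c}\,Q_t(1_Bh).$$
If $1_BF\in L^1(\mu)$, invariance gives
$$\int_B(F-P_tF)\,d\mu=\int R_tF\,d\mu. \tag{6.3}$$

We first show that
$$\sup_{1\le t\le2}\int E_t\,d\mu<\infty. \tag{6.4}$$
The first term of $E_t$ is integrable by part (a). For the second, take $F=h\wedge A$, so that $|F|_\eta\le|h|_\eta$. Since $P_th=h$,
$$F-P_tF\le\min\{A,\,P_t(h-A)_+\}\le\min\{A,\,Cr^{-2\eta}/A\}.$$
By part (a) and (5.1), the integral of the right side is bounded uniformly in $A$. Hence (6.3) gives $\int_{B^c}Q_t(1_BF)\,d\mu\le C$. Letting $A\uparrow\infty$ proves (6.4).

Let $g\in\mathcal G$. The functions $g^\varepsilon$ are bounded in $\mathcal K_\eta$ and tend to zero pointwise. By (6.3), (6.4) and dominated convergence,
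$$\int_B\Big(g^\varepsilon-\int_1^2P_tg^\varepsilon\,dt\Big)d\mu\to0.$$
Next take $F=P_1(Ug)^\varepsilon$. Each of these functions is $\mu$-integrable, because it belongs to $\mathcal K_{\eta/2}$. They are bounded in $\mathcal K_\eta$, and they converge pointwise to $c_0\mathbf m(g)h$. They also satisfy
$$F-P_1F=\int_1^2P_tg^\varepsilon\,dt.$$
Using (6.3) with $t=1$, and dominated convergence again, we conclude that
$$\int_Bg^\varepsilon\,d\mu\to c_\mu\,\mathbf m(g),\qquad c_\mu=c_0\int R_1h\,d\mu. \tag{6.5}$$
Taking $g=g_0$ shows that $c_\mu\ge0$.

By the portmanteau theorem, (6.5) extends to every bounded measurable $g$ that vanishes for large $r$ and is continuous $\mathbf m$-almost everywhere. If $g$ vanishes for large $\max u$, the restriction to $B$ has no effect for small $\varepsilon$. The level sets of $\max$ and $\min$ are $\mathbf m$-null, and $\mathbf m(\max\le1)=\int(\max\pi)^{-\eta}d\nu$. This proves (b).

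### Part (c)

Put $p=\eta-\theta$ and $F=h-Kh_p$. On $B$, Lemma 2.4 gives
$$Q_1(1_BF)-F\ge K(1-e^{\Lambda(-p)})h_p-CKr^{\theta-p}-Cr^{-p}.$$
Choose $r_0$ so that, for $r\le r_0$, the second term is at most half the first in absolute value. Then choose $K$ so large that the right side is positive for $r\le r_0$, and $F\le0$ for $r>r_0$.

The function $V=1_BF_+$ then satisfies $Q_1V\ge V$ everywhere, with strict inequality where $V>0$. Since $h/h_p\asymp r^{-\theta}$, there is $\varepsilon_0>0$ such that $V>0$ on $\{\max u\le\varepsilon_0\}$.

We have $|1_Bh-V|\le Kh_p\in L^1(\mu)$ and $R_1h=Q_1(1_Bh)-1_Bh$. By invariance,
$$c_\mu=c_0\int(Q_1V-V)\,d\mu.$$
So $c_\mu>0$ if $\mu(\max u\le\varepsilon_0)>0$. The converse follows from (b). The sufficient condition in (c) follows from invariance and the next lemma, which is valid for every $\lambda$.

**Lemma 6.1.** Assume (P), $\sigma>0$ on $(0,M)$, and $\max u_0<M$. Then $\mathbb P(\max u_1\le\varepsilon)>0$ for every $\varepsilon>0$.

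*Proof.* Fix $M'\in(\max u_0,M)$. On $[0,M']$ we have $|f(x)|\le Lx$ and $cx\le\sigma(x)\le Lx$ for some $c,L>0$. Use an equivalent Girsanov measure to give $W$ the drift $-K\kappa\phi_0$ on $[0,1]$.

By Lemma 2.2(i), $u_t\le e^{-cKt}z_t$ until $\max u$ reaches $M'$. Here $z$ solves (2.5) under the new measure, with $z_0=u_0$, $a=L$ and $|b|\le L$. By Lemma 2.2(iii), there are $t_0$ and $A$, independent of $K$, such that with probability at least $1/2$,
$$\sup_{t\le t_0}\max z_t<M',\qquad\sup_{t\le1}\max z_t\le A.$$
Choose $K$ with $e^{-cKt_0}A<M'\wedge\varepsilon$. On this event, $\max u$ does not reach $M'$ by time $1$, and $\max u_1\le\varepsilon$. ∎

### Part (d)

Under the growth assumptions, compare with (2.5), taking $a=L$ and $b=\sigma(\Psi u)/\Psi u$. After localisation, this gives $\|\max\Psi_1u\|_q\le Cr(u)$ for all $u\in C_{++}$. Lemma 2.3(i) gives
$$\|(\min\Psi_1u)^{-1}\|_q\le\frac C{r(u\wedge1)}\le\frac{C(1\vee\max u)}{r(u)}.$$
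Put $J(u)=\max u/\min u$. Then $\|J(\Psi_1u)\|_q\le C(1\vee\max u)$. By invariance, $J$ has all moments under $\mu$.

Consider the probability $\mathbb P(\min\Psi_1u\le\varepsilon,\ J(\Psi_1u)>A)$.

- For $u\in B$, it is at most $CA^{-1}\min\{1,(\varepsilon/r(u))^{2\eta}\}$.
- For $u\notin B$, we have $r(u\wedge1)\ge1/J(u)$, so it is at most $C(\varepsilon J(u))^{2\eta}$.

Integrating against $\mu$, and using part (a) and (5.1), we get
$$\limsup_{\varepsilon\downarrow0}\varepsilon^{-\eta}\,\mu(\min u\le\varepsilon,\ \max u>A\varepsilon)\le C/A.$$
Apply (6.5) to the indicator of $\{\min\le1,\ \max\le A\}$, and let $A\to\infty$. This proves (d), and with it Theorem 2. ∎

## 7. The critical case and white noise

*Proof of Theorem 3.* Let $\theta$ be as in Lemma 2.3. Put $F=\psi$ if $\lambda<0$, and $F=\psi+h_{-\theta/2}$ if $\lambda=0$. In the second case, $\Lambda(\theta/2)>0$ by (P) and Proposition 1.1. In both cases, for $u\in B$ and $r=r(u)$,
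$$P_1F(u)-F(u)\ge c\,r^{\theta/2},\qquad F(u)=-\log r+O(1),\qquad\|F(\Phi_1u)-F(u)\|_2\le C.$$
Let $V=1_B(F-A)_+$ with $A>0$. If $V(u)>0$, then
$$V(\Psi_1u)-V(u)\ge F(\Phi_1u)-F(u)-\big(C+|F(\Phi_1u)|\big)\mathcal D_1. \tag{7.1}$$
On $\{\mathcal D_1<1\}$ this follows from the Lipschitz bounds on $F$. On $\{\mathcal D_1=1\}$ it follows from $V\ge0$.

The last term in (7.1) has expectation at most $Cr^\theta(1+|\log r|)$. For large $A$, the condition $V(u)>0$ forces $r$ to be so small that this is less than $c\,r^{\theta/2}$. Hence $Q_1V\ge V$ everywhere, with strict inequality on $\{V>0\}$. Moreover, (7.1) shows that $\mathbb E(V(\Psi_1u)-V(u))^-$ is bounded uniformly in $u$.

Start from a nontrivial invariant measure $\mu$, and put $Y=V(u_1)-V(u_0)$. The variables $V(u_1)\wedge n-V(u_0)\wedge n$ have mean zero and are bounded below by $-Y^-\in L^1$. Fatou's lemma gives $\mathbb EY\le0$. Therefore $\mu(V>0)=0$.

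The set $\{V>0\}$ contains $\{u\in C_{++}:\max u\le\varepsilon_0\}$ for some $\varepsilon_0>0$. This proves the first assertion. The second follows from Lemma 6.1. ∎

*Proof of Corollary 4.* Brunet, Gu and Komorowski [BGK, Section 4] proved that, for space-time white noise $\xi$ on the unit circle, the equation $\partial_tv=\frac12\partial_x^2v+b\,v\xi$ has Lyapunov exponent $-b^2/2-b^4/24$. Doubling time gives
$$\lambda=\gamma-\varsigma^2/2-\varsigma^4/48.$$
So the stated inequality is equivalent to $\lambda>0$. Condition (P) holds with $\kappa_0=\varsigma^2$. Theorem 3 therefore settles the case $\lambda\le0$.

Let $\lambda>0$. Then $0<\eta_*\le2\lambda/\varsigma^2$. The comparison used in part (d) above shows that solutions do not explode and have locally bounded moments. For every $A>0$ there is $C_A$ with $f(x)+Ax\le C_A$. The mild equation for the semigroup $e^{-At}S_t$ gives
$$0\le u_t\le e^{-At}\max u_0+C_A/A+\int_0^te^{-A(t-s)}S_{t-s}\big(\sigma(u_s)\,dW_s\big).$$
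Thus $m(t)=\sup_x\|u_t(x)\|_q^2$ satisfies
$$m(t)\le3e^{-2At}(\max u_0)^2+3(C_A/A)^2+C\int_0^te^{-2A(t-s)}\big(1+(t-s)^{-1/2}\big)m(s)\,ds.$$
For large $A$, the integral kernel has mass at most $1/2$. Hence $m$ is bounded, and $\limsup_{t\to\infty}m(t)$ is bounded independently of $u_0$.

Since $f$ has polynomial growth, (2.4) on $[t-1,t]$ gives the same two conclusions for $\big\|\,\|u_t\|_{C^\delta}\big\|_q$, $t\ge1$. In particular, $\max u$ has all positive moments under every invariant measure.

By this bound and Theorem 1, the laws of $\Psi_t\mathbf 1$, $t\ge1$, are tight in $C_{++}$. The dynamics is Feller, by localisation from the Lipschitz case. The Krylov–Bogoliubov theorem gives a nontrivial invariant measure. Theorem 2(c),(d) gives the stated asymptotics for every such measure. ∎

## References

[B] P. H. Baxendale, *Invariant measures for nonlinear stochastic differential equations*, Lecture Notes in Math. 1486 (1991), 123–140.

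[BS] P. H. Baxendale and D. W. Stroock, *Large deviations and stochastic flows of diffeomorphisms*, Probab. Theory Related Fields 80 (1988).

[BR] A. Blessing (Neamţu) and T. Rosati, *Quantitative instability for stochastic scalar reaction-diffusion equations*, arXiv:2406.04651.

[BGK] É. Brunet, Y. Gu and T. Komorowski, *High temperature behaviors of the directed polymer on a cylinder*, arXiv:2110.07368.

[FS] J. Földes and D. Stacy, *Stochastic persistence in infinite dimensions*, arXiv:2601.19145.

[G] C. M. Goldie, *Implicit renewal theory and tails of solutions of random equations*, Ann. Appl. Probab. 1 (1991).

[Ke] H. Kesten, *Random difference equations and renewal theory for products of random matrices*, Acta Math. 131 (1973).

[KKMS] D. Khoshnevisan, K. Kim, C. Mueller and S.-Y. Shiu, *Phase analysis for a family of stochastic reaction-diffusion equations*, arXiv:2012.12512.

[Kr] N. V. Krylov, *Maximum principle for SPDEs and its applications*, in Stochastic Differential Equations: Theory and Applications, World Scientific, 2007.

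[M] C. Mueller, *On the support of solutions to the heat equation with noise*, Stochastics Stochastics Rep. 37 (1991), 225–245.

[MN] C. Mueller and D. Nualart, *Regularity of the density for the stochastic heat equation*, arXiv:0709.2663.
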